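# Quadratic vector fields with infinitely many normally hyperbolic invariant tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novaes and Pereira proposed a version of Hilbert's sixteenth problem in space: is the number of isolated invariant tori of a polynomial vector field on $\mathbb R^3$ bounded in terms of its degree? The best known lower bound in degree two was three. We show that a single quadratic vector field on $\mathbb R^3$ can have infinitely many attracting normally hyperbolic invariant tori in a ball. The same holds for $d$-tori in $\mathbb R^n$ whenever $n\ge3$ and $1\le d\le n-1$.

## 1. Introduction

Let $N(m)$ be the supremum of the number of isolated invariant 2-tori of polynomial vector fields of degree at most $m$ on $\mathbb R^3$. Let $N_h(m)$ be the same supremum for normally hyperbolic tori. More generally, let $N^d_r(m)$ be the supremum for $r$-normally hyperbolic $d$-tori in $\mathbb R^{d+1}$. Novaes and Pereira introduced these analogues of the planar Hilbert numbers. The question whether they are finite was raised in [NP1] and again in [AGN] and [NP2]. In the plane, finiteness of the Hilbert numbers is asserted in the recent preprint [O], which we do not use.

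### Previous results

- Novaes and Pereira [NP1] gave lower bounds of order $m^3$ for $N_h(m)$.
- Arakaki and Novaes [AN] proved that $N_h(m+1)\ge N_h(m)+1$ if $N_h(m)$ is finite.
- Arakaki, Gouveia and Novaes [AGN] proved $N_h(2)\ge3$, $N_h(3)\ge5$, $N_h(4)\ge7$ and $N_h(5)\ge13$.
- Novaes and Pereira [NP2] gave lower bounds of order $m^{d+1}$ for $N^d_r(m)$. They also proved that the number of normally hyperbolic tori of codimension $k\ge2$ in $\mathbb R^n$ is unbounded in each degree $m\ge 9\cdot2^{n-k-1}-2$. They left codimension one open.

Bobieński and Żołądek [BZ] constructed a higher-dimensional polynomial field with infinitely many limit cycles. Infinitely many attracting periodic circles are known for generic smooth diffeomorphisms in certain Newhouse regions [GSS, T]. Those genericity results give no information about polynomial fields of a prescribed degree.

### New results

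We call a manifold *$r$-attracting* if it is attracting and absolutely $r$-normally hyperbolic, which is the notion used in [NP2]. The definition is recalled in Section 2. Such a manifold is of class $C^r$ and is an isolated invariant set.

**Theorem A.** *Let $b>0$ be irrational. There is a nonempty open set $\mathcal A\subset\mathbb C$ with the following property. For every $a\in\mathcal A$, every $r\ge1$ and all sufficiently small $\varepsilon>0$, the quadratic system on $\mathbb C\times\mathbb R=\mathbb R^3$*

$$
\begin{aligned}
\dot w&=z\big((b+i)w+a\bar w\big)+i\varepsilon(1+\operatorname{Re}w)\,w,\\
\dot z&=1-z^2-(1+b)|w|^2-\operatorname{Re}(a\bar w^2)
\end{aligned}\tag{1}
$$

*has infinitely many pairwise disjoint $r$-attracting invariant 2-tori in the unit ball.*

**Theorem B.** *Let $n\ge3$, $1\le d\le n-1$ and $r\ge1$. There is a quadratic vector field on $\mathbb R^n$ with infinitely many pairwise disjoint $r$-attracting invariant $d$-tori in a bounded set.*

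**Corollary.** *For all $m\ge2$, $d\ge2$ and $r\ge1$,*
$$N(m)=N_h(m)=N^d_r(m)=\infty .$$

Thus both uniform boundedness and finiteness for an individual field fail. In codimension at least two, Theorem B lowers the degree in [NP2] to 2, and gives infinitely many tori for one field in every case.

The degree and the dimension are optimal. An affine field with a compact invariant set has an equilibrium, and dilations about it commute with the flow, so no invariant torus is isolated. A planar quadratic field has finitely many limit cycles [Ba].

### Method

Our construction resembles the scheme of [AN], which builds on Gasull and Santana [GS]. In that scheme one multiplies a vector field by a linear function and perturbs the degenerate product without raising its degree. One then finds a torus by averaging and keeps it by normal hyperbolicity.

Our unperturbed field is a multiple of a linear saddle $(Mw,-2S)$. The factor is the coordinate $z$ on a double cover $z^2=1-S-h(w)$. Orbits then pass the saddle forwards on one sheet and backwards on the other, so expansion and contraction cancel exactly. For suitable perturbations, the return map reproduces one limiting map at infinitely many scales. Each normally hyperbolic attractor of an explicit averaged field is therefore copied infinitely often. This is Theorem 4.

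Recurrence in the logarithm of the distance to a separatrix is a classical theme; compare [Sh, ZA]. Lemma 5 is a special case of Sternberg's theorem [St], proved here with parameters. The induction in Section 5 is a degree-preserving variant of the lifting construction in [NP1, NP2].

## 2. Normal hyperbolicity

Let $\phi^t$ be a flow ($t\in\mathbb R$) or the iterates of a diffeomorphism ($t\in\mathbb Z$). Let $K$ be a compact connected invariant $C^1$ submanifold without boundary, and let $r\geq1$ be an integer. We call $K$ **$r$-attracting** if there are $C,\alpha>0$ and $\beta>r\alpha$ such that
$$
\|D\phi^t|_{TK}\|\le Ce^{\alpha|t|}\quad\text{for all }t,\qquad 
\|D\phi^t|_{\rm normal}\|\le Ce^{-\beta t}\quad\text{for }t\ge0 .
$$
Here "normal" refers to the induced map on the quotient by $TK$. Hyperbolic sinks and attracting hyperbolic limit cycles are $r$-attracting for every $r$.

We use the classical persistence theorem ([F]; [HPS, Theorem 4.1]).

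**(P)** *Let $K$ be $r$-attracting for a $C^1$ diffeomorphism or vector field. There is a neighbourhood $\mathcal U$ of $K$ such that, for every sufficiently $C^1$-close system, the largest invariant subset of $\mathcal U$ is an $r$-attracting manifold. It is the image of an embedding of $K$ that tends to the inclusion in $C^1$ as the perturbation tends to zero. An $r$-attracting manifold of a smooth system is of class $C^r$.*

The rate condition persists because it is equivalent to a strict inequality for the derivative at one sufficiently large time.

**Lemma 1.** *Let $K$ be $r$-attracting for a $C^2$ vector field $f$. Suppose $F_\varepsilon=\mathrm{id}+\varepsilon f+o(\varepsilon)$ in $C^1$ near $K$. For small $\varepsilon>0$, the map $F_\varepsilon$ has an $r$-attracting manifold $K_\varepsilon$, which tends to $K$ in $C^1$. The restriction $F_\varepsilon|_{K_\varepsilon}$ is isotopic to the identity.*

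*Proof.* Put $j=\lfloor1/\varepsilon\rfloor$. Convergence of Euler's method, for $f$ and for its variational equation, shows that $F_\varepsilon^j$ tends in $C^1$ near $K$ to the time-one map of $f$. Let $K_\varepsilon$ be the manifold that (P) gives for $F_\varepsilon^j$.

The sets $F_\varepsilon^{\pm1}(K_\varepsilon)$ lie in $\mathcal U$ and are invariant under $F_\varepsilon^j$, so they are contained in $K_\varepsilon$. Hence $K_\varepsilon$ is invariant under $F_\varepsilon$. It is $r$-attracting, with both rates divided by $j$. After identifying $K_\varepsilon$ with $K$, the restriction of $F_\varepsilon$ tends to the identity in $C^1$, so it is isotopic to the identity. ∎

**Lemma 2.** *Let $P$ be the first return map of a smooth flow to a transversal section. Let $K$ be $2r$-attracting for $P$, with $P|_K$ isotopic to the identity. Suppose the return times on $K$ satisfy $t_{\max}\le2t_{\min}$. Then the orbits through $K$ form an $r$-attracting manifold diffeomorphic to $K\times S^1$.*

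*Proof.* These orbits form an embedded copy of the mapping torus of $P|_K$, which is $K\times S^1$. Let $\alpha,\beta$ be the rates of $P$. The normal derivative over one return is that of $P$, so the flow has normal rate $\beta/t_{\max}$.

After $j$ returns, a vector $v\in TK$ is carried to $DP^jv$ plus a multiple of the vector field of size $O(\sum_{i<j}|DP^iv|)$. The same holds backwards. So the flow has tangential rate $\alpha/t_{\min}$. Finally, $\beta>2r\alpha$ gives $\beta/t_{\max}>r\alpha/t_{\min}$. ∎

The next lemma is a form of the averaging principle in [NP2, Theorem B].

**Lemma 3.** *Consider a system, smooth in all variables including $\eta$, of the form*
$$\dot\theta=1+O(\eta),\qquad \dot x=\eta^j\big(g(\theta,x)+O(\eta)\big),\qquad\theta\in\mathbb R/2\pi\mathbb Z,\quad j\ge1.$$
*Suppose the $\theta$-average $\bar g$ has a $2r$-attracting manifold $K$. Then for small $\eta>0$ the system has an $r$-attracting manifold diffeomorphic to $K\times S^1$.*

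*Proof.* The return map to $\theta=0$ is $\mathrm{id}+2\pi\eta^j\bar g+O(\eta^{j+1})$ in $C^1$, and the return time is $2\pi+O(\eta)$. Apply Lemmas 1 and 2. ∎

## 3. The replication theorem

### 3.1. Setting and statement

Fix an irrational $b>0$. Let $w\in\mathbb R^{n-1}$ and $z\in\mathbb R$. The data are a real matrix $M$, real polynomials $h(w)$ and $g(w)$, and a polynomial map $Y(w,S)$ with values in $\mathbb R^{n-1}$. Put
$$A(S)=D_wY(0,S),\qquad A=A(0),\qquad N_\varepsilon=M+\varepsilon A,\qquad \Sigma=\{h=1\}.$$
We make three assumptions.

- **(H1)** $h(0)=0$, $\ Y(0,S)=0$, and $dh_w(Y(w,S))=(1-S-h(w))\,g(w)$.
- **(H2)** For all small $\varepsilon$, of either sign or zero, $N_\varepsilon-bI$ is diagonalizable over $\mathbb C$ with spectrum in $i\mathbb R$.
- **(H3)** $dh_\xi(M\xi)>0$ for every $\xi\in\Sigma$.

Set $S=1-z^2-h(w)$, and define the vector field $X_\varepsilon$ by
$$
\dot w=zMw+\varepsilon Y(w,S),\qquad 
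\dot z=S-\tfrac12dh_w(Mw)-\tfrac\varepsilon2\,z\,g(w).\tag{2}
$$
By (H1),
$$\dot S=-2zS.\tag{3}$$
Also $g(0)=0$, so the axis $w=0$ is invariant and carries the flow $\dot z=1-z^2$. Direct substitution gives the following symmetry.

**(R)** If $(w(t),z(t))$ is an orbit of $X_\varepsilon$, then $(w(-t),-z(-t))$ is an orbit of $X_{-\varepsilon}$.

By (H3), an orbit of $\dot w=Mw$ meets $\Sigma$ at most once, and does so transversally. Hence
$$\Phi(\xi,u)=e^{-uM}\xi$$
is a diffeomorphism of $\Sigma\times\mathbb R$ onto an open set $\Omega\subset\mathbb R^{n-1}\setminus\{0\}$. Define the **limit field** $f$ at $v=\Phi(\xi,u)$ by
$$
f(v)=Bv+\int_0^ue^{-tM}Ae^{tM}v\,dt+e^{-uM}G(\xi),\tag{4}
$$
where
$$
B=\int_0^\infty e^{-\sigma M}\left[\frac{A(e^{-2\sigma})}{\sqrt{1-e^{-2\sigma}}}-A\right]e^{\sigma M}\,d\sigma,
$$
$$
G(\xi)=\int_0^\infty e^{\tau M}\left[\frac{Y(e^{-\tau M}\xi,0)}{\sqrt{1-h(e^{-\tau M}\xi)}}-Ae^{-\tau M}\xi\right]d\tau .
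$$
Both integrands have at worst an inverse square root singularity at $0$, and they decay exponentially at infinity. The three terms of (4) come from the passages along the axis, near the saddles $(0,\pm1)$, and along the invariant hypersurface $S=0$.

**Theorem 4.** *Assume (H1)–(H3), and suppose $f$ has a $2r$-attracting manifold $K\subset\Omega$. Then for every sufficiently small $\varepsilon>0$, the field $X_\varepsilon$ has infinitely many pairwise disjoint $r$-attracting manifolds diffeomorphic to $K\times S^1$. They lie in a bounded subset of $\{S>0\}$.*

### 3.2. Linearization at the saddle

Near the saddle $(w,z)=(0,1)$ we use coordinates $(w,S)$, with $z=\sqrt{1-S-h(w)}$. We often write $N$ for $N_\varepsilon$.

**Lemma 5.** *There is an $\mathbb R^{n-1}$-valued map $k_\varepsilon(w,S)$, jointly $C^3$ in $(w,S,\varepsilon)$ near $0$, such that*
$$\dot k_\varepsilon=zN_\varepsilon k_\varepsilon\ \text{ along }X_\varepsilon,\qquad k_\varepsilon(0,S)=0,\qquad D_wk_\varepsilon(0,0)=I .$$

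*Proof.* Let $\chi(w,S)$ be a smooth cut-off function with small support, equal to $1$ near $0$. Let $Z$ be the field
$$w'=Mw+\varepsilon\chi Y/z,\qquad S'=-2S,$$
and let $\phi^t$ be its flow. Near the origin $Z=X_\varepsilon/z$, and its linear part is $(Nw,-2S)$. We must solve $Zk=Nk$ there.

Consider the operator $p\mapsto Dp\cdot(Nw,-2S)-Np$ on polynomial maps that are homogeneous of degree $i$ in $w$ and degree $j$ in $S$. Its eigenvalues have real part $(i-1)b-2j$. Since $b$ is irrational, it is invertible when $i+j\ge2$.

Solving degree by degree, we find for any integer $q$ a polynomial map $k^0=w+\text{(higher terms)}$, smooth in $\varepsilon$, such that $R=\chi\cdot(Zk^0-Nk^0)$ is $O(|(w,S)|^{2q})$. Taylor's formula splits it as $R=R_1+R_2$, with both terms smooth and compactly supported. The splitting can be chosen so that all derivatives of order at most three in $(w,S,\varepsilon)$ are $O(|S|^{q-3})$ for $R_1$ and $O(|w|^{q-3})$ for $R_2$. Put
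$$
k=k^0+\int_0^\infty e^{-tN}R_1\circ\phi^t\,dt-\int_{-\infty}^0e^{-tN}R_2\circ\phi^t\,dt .
$$

For bounded initial data, $S(t)=O(e^{-2t})$ for $t\ge0$. Since $w'=Mw+O(|\varepsilon||w|)$ globally, we also have $w(t)=O(e^{-b|t|/2})$ for $t\le0$ and small $\varepsilon$. All positive-order derivatives of $Z$ in $(w,S,\varepsilon)$ are bounded. Hence the derivatives of order at most three of $\phi^t$ and of $e^{-tN}$ are $O(e^{C_0|t|})$, with $C_0$ independent of $q$. For large $q$, both integrals therefore converge in $C^3$.

Differentiating the integrals along the flow gives $Zk-Nk=Zk^0-Nk^0-R$, which vanishes near $0$. The integrals and their first derivatives vanish at the origin, so $D_wk(0,0)=I$. Finally, on the axis $k\circ\phi^t=e^{tN}k$ stays bounded as $t\to+\infty$. This forces $k(0,S)=0$. ∎

### 3.3. Proof of Theorem 4

Choose a norm in which $e^{-tN_\varepsilon}$ is a contraction for all $t>0$ and all small $\varepsilon$. In the coordinates $(k,S)$, fix a small box $\{|k|\le k_*,\ |S|\le S_*\}$ on which $0.9\le z\le1.1$. By (3) and Lemma 5,
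$$\mathcal I=S^{N/2}k,\qquad\text{where } S^{N/2}=\exp\big(\tfrac12(\log S)N\big),$$
is a vector-valued first integral in the part of the box where $S>0$.

Fix also a compact neighbourhood $\mathcal D$ of $\Phi^{-1}(K)$ in $\Sigma\times\mathbb R$. Below, $\xi$ ranges over a compact neighbourhood of its projection to $\Sigma$.

**Step 1: an exact formula for the return map.** Let $\Pi$ be a small disc about $w=0$ in the hyperplane $z=0$. It is transversal to the flow. The orbit of $w\in\Pi$ follows the axis upwards and enters the box through the face $S=S_*$. Let $\Lambda_\varepsilon(w)$ be the value of $\mathcal I$ at the entry point. Then $\Lambda_\varepsilon$ is a local diffeomorphism fixing $0$, jointly $C^3$ in $(w,\varepsilon)$. Put $L_\varepsilon=D\Lambda_\varepsilon(0)$.

Next consider the points of $z=0$ near $\Sigma$. Give the point $w=e^{-\tau M}\xi$, with $\tau$ small, the coordinates $(\xi,S)$, where $S=1-h(w)$. By (H3), these are coordinates and $\dot z<0$ there.

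For $S=\varepsilon=0$, the backward orbit of such a point is
$$\Big(e^{-\tau M}\xi,\ \sqrt{1-h(e^{-\tau M}\xi)}\Big),\qquad\tau\ge0,$$
and it tends to the saddle $(0,1)$. By compactness there is $t_0$ such that, for small $S$ and $\varepsilon$, the backward orbit of $(\xi,S)$ lies in $z>0$ for $-t_0\le t<0$ and is in the interior of the box at time $-t_0$.

Put $\tau(t)=\int_t^0z\,dt'$ along this orbit, and define
$$\Gamma_\varepsilon(\xi,S)=e^{\tau(-t_0)N}\,k\big|_{t=-t_0}.$$
This map is jointly $C^3$, including at $S=0$. By (3), $S(t)=Se^{2\tau(t)}$. So for $S>0$, the value of $\mathcal I$ on the orbit is $S^{N/2}\Gamma_\varepsilon(\xi,S)$.

Continued backwards, the orbit stays in the box until it reaches the face $S=S_*$. There $k=S_*^{-N/2}\mathcal I$, which tends to $0$ with the initial value of $S$. The orbit therefore follows the axis down to $\Pi$, and meets it at
$$
W_\varepsilon(\xi,S)=\Lambda_\varepsilon^{-1}\big(S^{N_\varepsilon/2}\,\Gamma_\varepsilon(\xi,S)\big).\tag{5}
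$$
By (R), the forward orbit of $(\xi,S)$ passes through $z<0$ and meets $\Pi$ at $W_{-\varepsilon}(\xi,S)$. Thus the first return map $P_\varepsilon$ to $\Pi$ satisfies
$$P_\varepsilon\circ W_\varepsilon=W_{-\varepsilon}.\tag{6}$$

**Step 2: the limiting map and its expansion.** On $\mathcal D$ define
$$\Psi_\varepsilon(\xi,u)=L_\varepsilon^{-1}e^{-uN_\varepsilon}\Gamma_\varepsilon(\xi,0).$$
We claim that
$$L_\varepsilon=I+\varepsilon B+o(\varepsilon),\qquad\Gamma_\varepsilon(\xi,0)=\xi-\varepsilon G(\xi)+o(\varepsilon).\tag{7}$$
Fix $0<\vartheta<\min(1,b)/4$. For small $\varepsilon$ we have $\|e^{t(N-bI)}\|\le Ce^{\vartheta|t|}$, with $C$ independent of $\varepsilon$.

On the upper half of the axis use the variable $\sigma=-\frac12\log S$. Then $\dot\sigma=z=\sqrt{1-e^{-2\sigma}}$. Let $\delta w$ be the $w$-component of a solution of the variational equation. The vector $c=e^{-\sigma N}\delta w$ satisfies
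$$
\frac{dc}{d\sigma}=\varepsilon\,e^{-\sigma N}\left[\frac{A(e^{-2\sigma})}{\sqrt{1-e^{-2\sigma}}}-A\right]e^{\sigma N}c .
$$
The matrix multiplying $\varepsilon c$ is bounded by an integrable function independent of $\varepsilon$. Since $\mathcal I$ is a first integral and $k(0,S)=0$, for all large $\sigma$ we have
$$L_\varepsilon c(0)=e^{-\sigma N}D_wk(0,e^{-2\sigma})\,e^{\sigma N}c(\sigma).$$
The right side tends to $c(\infty)$, because $D_wk(0,S)=I+O(S)$. Dominated convergence now gives the first formula in (7).

On the backward orbit of $(\xi,0)$, we have $e^{\tau N}k=\Gamma_\varepsilon(\xi,0)$ for all $t\le-t_0$. Hence $|w|=O(e^{-(b-\vartheta)\tau})$. Since $k=w+O(|w|^2)$, it follows that $\Gamma_\varepsilon(\xi,0)=\lim_{t\to-\infty}e^{\tau N}w$. Differentiating $e^{\tau N}w$ by means of (2) gives
$$
\Gamma_\varepsilon(\xi,0)=\xi-\varepsilon\int_{-\infty}^0e^{\tau N}\big[Y(w,0)-zAw\big]\,dt .
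$$
The bracket is $O(|w|^2)$, so the integrand is $O(e^{-(b-3\vartheta)\tau})$ uniformly in $\varepsilon$. By dominated convergence, the integral tends to its value at $\varepsilon=0$. The substitution $d\tau=-z\,dt$ shows that this value is $G(\xi)$. This proves (7).

We also have
$$\partial_\varepsilon e^{-uN_\varepsilon}\big|_{\varepsilon=0}=-\int_0^ue^{-tM}Ae^{tM}\,dt\;e^{-uM}.$$
Together with (4) and (7), this gives $\Psi_0=\Phi$ and $\partial_\varepsilon\Psi_\varepsilon|_{\varepsilon=0}=-f\circ\Phi$. Since $\Gamma$ is jointly $C^3$ and $L_\varepsilon$ is $C^2$ in $\varepsilon$, the field $f$ is $C^2$, and $\Psi_\varepsilon\circ\Phi^{-1}=\mathrm{id}-\varepsilon f+o(\varepsilon)$ in $C^1$. Therefore, on a fixed neighbourhood of $K$,
$$F_\varepsilon:=\Psi_{-\varepsilon}\circ\Psi_\varepsilon^{-1}=\mathrm{id}+2\varepsilon f+o(\varepsilon)\quad\text{in }C^1 .$$

By Lemma 1, for every small $\varepsilon>0$ the map $F_\varepsilon$ has a $2r$-attracting manifold $K_\varepsilon\cong K$, on which it is isotopic to the identity. **Fix such an $\varepsilon$ for the rest of the proof.**

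**Step 3: recurrence.** By (H2) and Dirichlet's simultaneous approximation theorem, there are $s_j\to\infty$ such that
$$e^{-s_j(N_\varepsilon-bI)}\to I\qquad\text{and}\qquad e^{-s_j(N_{-\varepsilon}-bI)}\to I .$$
As $s\to\infty$, the maps $v\mapsto e^{bs}\Lambda_{\pm\varepsilon}^{-1}(e^{-bs}v)$ tend to $L_{\pm\varepsilon}^{-1}$ in $C^1$ on bounded sets. So (5) gives
$$
e^{bs_j}\,W_{\pm\varepsilon}\big(\xi,e^{-2(s_j+u)}\big)\longrightarrow\Psi_{\pm\varepsilon}(\xi,u)\quad\text{in }C^1(\mathcal D).
$$
The limits are embeddings near $\Phi^{-1}(K)$. By (6), the rescaled return maps
$$v\mapsto e^{bs_j}P_\varepsilon(e^{-bs_j}v)$$
converge to $F_\varepsilon$ in $C^1$ near $K_\varepsilon$.

By (P), for each large $j$ the map $P_\varepsilon$ has a $2r$-attracting manifold $K^j$, with $e^{bs_j}K^j\to K_\varepsilon$ in $C^1$. The restriction of $P_\varepsilon$ to $K^j$ is isotopic to the identity, since after rescaling it is $C^1$-close to $F_\varepsilon|_{K_\varepsilon}$. Because $0\notin K_\varepsilon$, the $K^j$ are pairwise disjoint along a subsequence.

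**Step 4: passage to the flow.** During one return, an orbit through $K^j$ spends a bounded time outside the boxes around the two saddles. In each box, $\frac12\log S$ changes by $s_j+O(1)$ in absolute value, at speed $|z|\in[0.9,1.1]$. Hence $t_{\max}\le2t_{\min}$ on $K^j$ for large $j$.

Lemma 2 gives an $r$-attracting manifold diffeomorphic to $K\times S^1$, which meets $\Pi$ exactly in $K^j$. These manifolds are therefore disjoint. They lie in $S>0$ by (3). They are contained in the two boxes together with bounded neighbourhoods of the orbit segments used in Step 1. ∎

## 4. Proof of Theorem A

Identify $\mathbb R^2$ with $\mathbb C$, and let $J$ be multiplication by $i$. For $|a|<\min(1,b)$, take
$$h=|w|^2,\qquad g=0,\qquad Mw=(b+i)w+a\bar w,\qquad Y=i(1+\operatorname{Re}w)w .$$
Then (2) is the system (1), the set $\{S>0\}$ is the open unit ball, and $A(S)=J$. Condition (H1) is immediate. Conditions (H2) and (H3) follow from
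$$(N_\varepsilon-bI)^2=\big(|a|^2-(1+\varepsilon)^2\big)I,\qquad \tfrac12dh_\xi(M\xi)=b+\operatorname{Re}(a\bar\xi^2).$$

By Theorem 4, it suffices to find one $a$ for which the planar limit field has an attracting hyperbolic limit cycle. Such a cycle persists for nearby $a$, and it is $2r$-attracting for every $r$.

**The limit field.** Write $\xi=e^{i\psi}$, and put
$$J_t=e^{tM}Je^{-tM},\qquad \mu(\sigma)=(1-e^{-2\sigma})^{-1/2}-1 .$$
Apply $e^{uM}$ to the equation $\dot v=f(v)$, and then multiply by $\bar\xi$. This gives
$$
i\dot\psi-(b+i+a\bar\xi^2)\dot u=\bar\xi\left[\int_0^uJ_t\xi\,dt+\int_0^\infty\mu(\sigma)J_{u-\sigma}\xi\,d\sigma+G(\xi)\right],\tag{8}
$$
where
$$
G(\xi)=\int_0^\infty\left[\frac{1+\operatorname{Re}(e^{-\tau M}\xi)}{\sqrt{1-|e^{-\tau M}\xi|^2}}-1\right]J_\tau\xi\,d\tau .
$$

These expressions are smooth in $(\psi,u,a)$. Indeed, near $\tau=0$ the radicand is $\tau$ times a positive smooth function. At infinity, all parameter derivatives of $e^{t(M-bI)}$ grow at most polynomially, so the differentiated integrands still decay exponentially.

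Solving $\frac d{dt}J_t=[M,J_t]$ to first order in $a$ gives
$$J_t\xi=i\xi+(1-e^{2it})\,a\bar\xi+O(|a|^2).$$
The first two terms on the right of (8) therefore contribute
$$
i\Big(u+\int_0^\infty\mu\Big)+a\,e^{-2i\psi}\big(u+c_1-c_2e^{2iu}\big)+O(|a|^2),
$$
where $c_1$ is a complex constant and
$$c_2=\frac1{2i}+\int_0^\infty\mu(\sigma)e^{-2i\sigma}\,d\sigma .$$

At $a=0$ we have $\bar\xi G(\xi)=i\big(c'+\operatorname{Re}(c_3e^{i\psi})\big)$, where $c'$ is a real constant and
$$c_3=\int_0^\infty\frac{e^{-i\tau}}{\sqrt{e^{2b\tau}-1}}\,d\tau .$$
In particular, $\operatorname{Re}(\bar\xi G)=\operatorname{Re}(a\,g_1(\psi))+O(|a|^2)$ for some smooth complex function $g_1$. We only need to know that $g_1$ does not depend on $u$.

The sine transform of a positive, strictly decreasing, integrable function is positive. So $c_2$ and $c_3$ have negative imaginary parts, and
$$c_2\ne0,\qquad c_3\ne0.\tag{9}$$

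Taking real and imaginary parts in (8), we obtain, with a real constant $c_0$,
$$
\begin{aligned}
\dot\psi&=u+c_0+\operatorname{Re}(c_3e^{i\psi})+O(|a|),\\
-b\,\dot u&=\operatorname{Re}\Big(a\big[(u+c_1-c_2e^{2iu})e^{-2i\psi}+g_1(\psi)\big]\Big)+O(|a|^2).
\end{aligned}
$$
The error estimates hold, with derivatives, on compact sets of $(\psi,u)$.

**A limit cycle.** For $a=0$, each circle $u=\text{const}>u_0:=|c_0|+|c_3|$ is a periodic orbit. For small $a$, the return map to $\psi=0$ is
$$
u\mapsto u-\frac1b\operatorname{Re}\big(a\,\mathcal M(u)\big)+O(|a|^2),\qquad \mathcal M(u)=\mathcal M_0(u)+e^{2iu}\mathcal M_1(u),\tag{10}
$$
where
$$
\mathcal M_0=\int_0^{2\pi}\frac{(u+c_1)e^{-2i\psi}+g_1(\psi)}{u+c_0+\operatorname{Re}(c_3e^{i\psi})}\,d\psi,\qquad
\mathcal M_1=-c_2\int_0^{2\pi}\frac{e^{-2i\psi}\,d\psi}{u+c_0+\operatorname{Re}(c_3e^{i\psi})}.
$$
Both functions are analytic on $(u_0,\infty)$, and for large $u$ they are convergent power series in $1/u$. Expanding the denominator in a geometric series gives
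$$\mathcal M_1(u)=-\tfrac\pi2\,c_2c_3^2\,u^{-3}+O(u^{-4}).\tag{11}$$

We claim that $\operatorname{Im}(\overline{\mathcal M}\mathcal M')$ does not vanish identically. Suppose it does. Then either $\mathcal M\equiv0$, or $\mathcal M$ has constant argument on some interval. By analyticity, there is a real $\theta$ with $\operatorname{Re}(e^{i\theta}\mathcal M)\equiv0$ on $(u_0,\infty)$. That is,
$$u^3\operatorname{Re}\big(e^{i\theta}\mathcal M_0(u)\big)=-\operatorname{Re}\big(e^{i\theta}e^{2iu}u^3\mathcal M_1(u)\big).$$
As $u\to\infty$, the left side has a limit in $[-\infty,\infty]$. By (9) and (11), the right side has none. This proves the claim.

Choose $u_*>u_0$ with $\operatorname{Im}(\overline{\mathcal M}\mathcal M')(u_*)\ne0$. For one choice of sign, $a_0=\pm i\,\overline{\mathcal M(u_*)}$ satisfies
$$\operatorname{Re}\big(a_0\mathcal M(u_*)\big)=0,\qquad\operatorname{Re}\big(a_0\mathcal M'(u_*)\big)>0 .$$
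Put $a=\lambda a_0$, and divide the displacement in (10) by $\lambda$. For small $\lambda>0$, the implicit function theorem gives a fixed point near $u_*$. Its multiplier is
$$1-\frac\lambda b\operatorname{Re}\big(a_0\mathcal M'(u_*)\big)+O(\lambda^2)\in(0,1).$$
This is the required limit cycle, and Theorem A follows. ∎

## 5. One torus of codimension one in every dimension

For Theorem B we first construct one torus in a class of quadratic systems that limit fields can approximate. Call a system on $\mathbb R^l$, $l\geq 2$, an **oscillator** if it has the form
$$
\dot p=q,\qquad\dot q=-p+U(q,y),\qquad\dot y=V(q,y),\qquad y\in\mathbb R^{l-2},\tag{12}
$$
where $U$ and $V$ are polynomial of degree at most two.

**Proposition 6.** *For all $l\ge3$ and $r\ge1$, there is an oscillator on $\mathbb R^l$ that has an equilibrium and an $r$-attracting $(l-1)$-torus.*

*Proof.* Say that an oscillator has property $(*)$ if there are points $(q_j,y_j)$ with
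$$V(q_j,y_j)=0,\qquad|q_j|\to\infty,\qquad|U(q_j,y_j)|\to\infty .$$
We prove the following statement by induction on $l$. For every $r$ there are two oscillators with an $r$-attracting $(l-1)$-torus, one with an equilibrium and one with property $(*)$.

**The case $l=3$.** As in [AN], we obtain the torus from a Hopf bifurcation of an averaged system. Let $\gamma=\pm1$, let $\nu>0$ be small, and put
$$\varphi(y)=1+(1+\nu)y+\gamma y^2,\qquad\ell(y)=-1-\nu y .$$
For small $\eta>0$, take
$$U=y/\eta+\eta q^2+\eta^2q\,\ell(y),\qquad V=\eta^2\big(\varphi(y)-q^2\big).$$
With $P=p-y/\eta$, the system becomes
$$\dot P=q+\eta(q^2-\varphi),\qquad\dot q=-P+\eta q^2+\eta^2q\ell,\qquad\dot y=\eta^2(\varphi-q^2).$$

Put
$$\rho=\tfrac12(P^2+q^2)+\eta\big(-q\varphi+\tfrac13q^3-Pq^2-\tfrac23P^3\big).$$
The terms of order $\eta$ in $\dot\rho$ cancel, and
$$\dot\rho=\eta^2\big(q^2\ell+2\varphi P^2-2P^2q^2-2Pq^3\big)+O(\eta^3).$$
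Near $\rho=1$, $y=0$, use $\rho$, $y$ and the clockwise polar angle of $(P,q)$ as coordinates. The system then has the form required in Lemma 3, with $j=2$. At $\eta=0$, the angular averages of $P^2$, $q^2$, $P^2q^2$ and $Pq^3$ are $\rho$, $\rho$, $\rho^2/2$ and $0$. So the averaged system is
$$\dot\rho=\rho(\ell+2\varphi-\rho),\qquad\dot y=\varphi-\rho .$$

Set $s=\log\rho-y$, and multiply this field by $e^{-y}$. We get
$$\dot y=-(e^s-1)+F_1(y),\qquad\dot s=F_2(y),$$
where $F_1=\varphi e^{-y}-1$ and $F_2=(y+\gamma y^2)e^{-y}$. The origin is an equilibrium with trace $\nu$ and determinant $1$. At $\nu=0$,
$$F_1=(\gamma-\tfrac12)y^2+(\tfrac13-\gamma)y^3+O(y^4),\qquad F_2=y+(\gamma-1)y^2+O(y^3).$$
The standard formula [GH, (3.4.11)] for the first Lyapunov coefficient reduces here to
$$\tfrac1{16}\big(F_1'''(0)-F_1''(0)F_2''(0)\big)=-\gamma^2/4<0 .$$
By the Hopf bifurcation theorem, there is an attracting hyperbolic limit cycle for small $\nu>0$. Fix such a $\nu$. Lemma 3 gives an $r$-attracting 2-torus for small $\eta>0$.

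If $\gamma=-1$, then $\varphi$ has a real zero $y_0$, and $(p,q,y)=(y_0/\eta,0,y_0)$ is an equilibrium. If $\gamma=1$, take $y_j\to+\infty$ and $q_j=\sqrt{\varphi(y_j)}$. Then $U(q_j,y_j)/y_j^2\to\eta-\eta^2\nu>0$, so $(*)$ holds.

**From $l$ to $l+1$.** Take an oscillator (12) with property $(*)$ and a $2r$-attracting $(l-1)$-torus. For $\delta\ne0$ and $\eta>0$, consider
$$
\dot P=Q,\qquad\dot Q=-P+\eta\delta\,Qq,\qquad
\dot q=\eta\Big(U(q,y)-\frac{Q^2-1}\delta\Big),\qquad\dot y=\eta V(q,y).\tag{13}
$$
This is an oscillator on $\mathbb R^{l+1}$, with $(P,Q)$ in the role of $(p,q)$.

Write $\frac12(P^2+Q^2)=1+\delta p$, and average over the polar angle of $(P,Q)$. The averaged system is
$$\dot p=(1+\delta p)q,\qquad\dot q=-p+U(q,y),\qquad\dot y=V(q,y).$$
By (P), for all small $\delta$ of either sign it has a $2r$-attracting torus, on which $1+\delta p>0$. For each such $\delta$ and all small $\eta>0$, Lemma 3 gives an $r$-attracting $l$-torus of (13).

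Let $U_j=U(q_j,y_j)$. Passing to a subsequence, we may assume that all $U_j$ have the same sign.

- To obtain an equilibrium, take $\delta=-1/U_j$ for one large $j$. Then $(0,0,q_j,y_j)$ is an equilibrium of (13).
- To obtain $(*)$, take a small $\delta$ with the sign of the $U_j$, and put $Q_j=\sqrt{1+\delta U_j}\to\infty$. The last two right-hand sides in (13) vanish at $(Q_j,q_j,y_j)$, and $|\eta\delta Q_jq_j|\to\infty$.

This completes the induction. ∎

## 6. Proof of Theorem B

**Proposition 7.** *Suppose an oscillator on $\mathbb R^l$ has an equilibrium and a $2r$-attracting manifold $K$. Then some quadratic vector field on $\mathbb R^{l+1}$ has infinitely many pairwise disjoint $r$-attracting copies of $K\times S^1$ in a bounded set.*

*Proof.* The equilibrium has $q=0$. Translate it to the origin and write $x=(q,y)\in\mathbb R^{l-1}$. The oscillator becomes
$$\dot p=x_1,\qquad\dot x=-pe_1+D_*x+H_*(x),\tag{14}$$
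where $e_1$ is the first basis vector, $D_*$ is linear, and $H_*$ is homogeneous quadratic.

Let $D$ be linear and $H$ homogeneous quadratic, both to be chosen below. In Section 3, take $w=(x,\zeta)\in\mathbb R^{l-1}\times\mathbb R$ and
$$h=\zeta,\qquad g=x_1,\qquad M=bI,\qquad Y=\big(-\zeta e_1+SDx+H(x),\ (1-S-\zeta)x_1\big).$$
Conditions (H1) and (H3) are immediate. The map $A(x,\zeta)=(-\zeta e_1,x_1)$ is skew-symmetric, so (H2) holds.

Since $\zeta=1-z^2-S$, the variables $(x,z,S)$ are global polynomial coordinates on $\mathbb R^{l+1}$. In these coordinates $X_\varepsilon$ is quadratic:
$$
\begin{aligned}
\dot x&=bzx+\varepsilon\big(-(1-z^2-S)e_1+SDx+H(x)\big),\\
\dot z&=S-\tfrac b2(1-z^2-S)-\tfrac\varepsilon2zx_1,\\
\dot S&=-2zS .
\end{aligned}
$$

To compute its limit field, we use
$$\int_0^\infty\Big(\frac1{\sqrt{1-e^{-2\sigma}}}-1\Big)d\sigma=\log2,\qquad\int_0^\infty\frac{e^{-2\sigma}\,d\sigma}{\sqrt{1-e^{-2\sigma}}}=1 .$$
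For $\xi=(X,1)\in\Sigma$, these give
$$B\xi=(\log2)A\xi+(DX,-X_1),\qquad G(\xi)=\tfrac2b\big[(\log2)A\xi+(H(X),-X_1)\big].$$
Put $\kappa=1+2/b$ and $T=u+\kappa\log2$. Since $v=e^{-bu}(X,1)$, we have $e^{bu}\dot v=(\dot X-b\dot TX,\,-b\dot T)$. So the limit field (4) is
$$
b\dot T=(\kappa-T)X_1,\qquad\dot X=-Te_1+DX+\tfrac2bH(X)+(\kappa-T)X_1X .\tag{15}
$$

Let $\omega=\sqrt{\kappa/b}$ and $\delta>0$. Choose
$$D=\omega D_*,\qquad H=\frac{b\omega}{2\delta}H_*,$$
and substitute $T=\delta\omega p$ and $X=\delta x$. After division by $\omega$, the field (15) becomes (14) plus terms that are $O(\delta)$ in $C^1$ on compact sets. By (P), for small $\delta$ the limit field has a $2r$-attracting manifold diffeomorphic to $K$. Theorem 4 completes the proof. ∎

*Proof of Theorem B.* We first treat the smallest admissible $n$ for each $d$.

- For $d=1$ and $n=3$, apply Proposition 7 to the hyperbolic sink of $\dot p=q$, $\dot q=-p-q$.
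- For $d=2$ and $n=3$, use Theorem A.
- For $d\ge3$ and $n=d+1$, apply Proposition 6 with $l=d$ and with $2r$ in place of $r$. Then apply Proposition 7.

For larger $n$, append variables satisfying $\dot x_i=-Cx_i$. All the tori lie in one bounded set, on which the derivative of the original field has norm at most some $C_1$. Their tangential rates can therefore all be taken at most $C_1$. If $C>rC_1$, every torus remains $r$-attracting in the larger space. ∎

The Corollary follows by taking $n=d+1$, since $r$-attracting tori are normally hyperbolic and isolated. By (P), for every $j$ the quadratic fields with at least $j$ such tori also contain a nonempty open set of coefficients.
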